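\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\EC}{\widehat{\mathbb{C}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\inte}{int}

\begin{document}

\title[Omitted values and multiply connected Fatou components]{Omitted values and multiply connected Fatou components: a sharp classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M_o$ be the class of transcendental meromorphic functions that omit a value and for which the backward orbit of $\infty$ is infinite. Nayak and Zheng sorted the multiply connected Fatou components of these functions into four types. We show that two of the four never occur. In particular no function in $M_o$ has a Herman ring, as conjectured by Ghora and Nayak. A multiply connected Fatou component is either mapped by some iterate into a component containing all the omitted values, or it is a wandering domain of eventual connectivity $2$ or $\infty$ that accumulates on the omitted value. We also determine exactly which connectivities can appear along a periodic cycle. Every case in the resulting list is realized by a function of finite order.
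\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\EC=\C\cup\{\infty\}$ be a transcendental meromorphic function. Its Fatou set $\F(f)$ consists of the points near which all the iterates $f^n$ are defined and form a normal family, and its Julia set is $\J(f)=\EC\setminus\F(f)$. Given a Fatou component $V$, write $V_n$ for the Fatou component containing $f^n(V)$, so that $V_0=V$. We say that $V$ \emph{lands on} $U$ if $V_n=U$ for some $n\ge0$, and that $V$ is \emph{wandering} if the $V_n$ are pairwise distinct. A periodic component is an attracting, parabolic or Baker domain, a Siegel disk or a Herman ring. In the first three cases $f^{pn}$ converges in it, where $p$ is the period. All limit functions of the iterates on $V$ are constant unless $V$ lands on a Siegel disk or a Herman ring. We refer to \cite{Ber} for these facts.

Let $M$ denote the class of those $f$ that have at least two poles, or a single pole which is not an omitted value. For $f\in M$ the \emph{pre-poles}, that is, the points sent to $\infty$ by some iterate, are dense in $\J(f)$. Let $O_f\subset\C$ be the set of omitted values of $f$, which has at most two elements, and put $M_o=\{f\in M: O_f\neq\emptyset\}$.

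The main result of Nayak and Zheng \cite[Theorems 1--5]{NZ} is that a multiply connected Fatou component of $f\in M_o$ does one of the following.
\begin{enumerate}
\item[(1)] It lands on a Fatou component containing $O_f$.
\item[(2)] It lands on a Herman ring.
\item[(3)] It lands on an infinitely connected Baker domain of period greater than $1$. Here the omitted value is a singleton component of $\J(f)$ lying on the boundary of a Fatou component.
\item[(4)] It is wandering, and the omitted value is a singleton component of $\J(f)$ lying on the boundary of no Fatou component.
\end{enumerate}
They give no example of (2), (3) or (4), and in (4) they allow any eventual connectivity.

Later work has concentrated on (2). Nayak \cite{Nay} excluded Herman rings of period $2$ (period $1$ is treated in \cite{NZ}), and all Herman rings under various assumptions on the poles. Periods $3$ and $4$ are studied in \cite{CCN}. Ghora and Nayak \cite{GN} obtained lower bounds for the period and stated the conjecture that no function in $M_o$ has a Herman ring; see also the survey \cite{CGN}. Without an omitted value, one pole is enough to produce Herman rings of any period \cite{FP}.

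In this article we prove that (2) and (3) are impossible, and that in (4) the eventual connectivity is $2$ or $\infty$. We then list the possible connectivities along a periodic cycle, and show that nothing more can be removed from either list. The results are stated in Section~2. Section~3 proves the restrictions and Section~4 constructs the examples.

The obstruction that we use against Herman rings is due to Fu, Su and Yang \cite{FSY}, who applied it to rational maps with at most three critical values. Our Lemma~\ref{geodesic} is their Lemma~2.2. The proof of our Lemma~\ref{key} follows that of their Lemma~2.3, with the necessary univalence coming from an observation of Nayak \cite[Lemma~2.4]{Nay}. We carry the argument over to omitted values and to non-periodic orbits, and the latter is what restricts the wandering domains. The exclusion of (3) is a growth argument in the spirit of Baker's proof that multiply connected Fatou components of entire functions wander \cite{Bak84}.

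The connectivity $c(D)$ of a domain $D$ is the number of components of $\EC\setminus D$. If $c(V_n)$ is constant for large $n$, this constant is the \emph{eventual connectivity} of $V$. A component of $\J(f)$ is \emph{buried} if it meets the boundary of no Fatou component. A compact set $K\subset\C$ \emph{surrounds} the points of the bounded components of $\C\setminus K$.

The following elementary facts are used without comment. If $K\subset D\subset\C$ surrounds a point outside the domain $D$, then it surrounds a point of $\partial D$, and $c(D)>1$. If $\EC\setminus D$ is split into two disjoint non-empty compact sets, some Jordan curve in $D$ separates them. An increasing union of domains of connectivity at most $k$ has connectivity at most $k$. A bounded Fatou component $V$ is mapped properly onto $V_1$. Finally, $\J(f)$ is connected if and only if all Fatou components are simply connected.

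\section{Results}

We begin with the conjecture of \cite{GN}.

\begin{theorem}\label{herman}
No function in $M_o$ has a Herman ring.
\end{theorem}

The next theorem is the classification that replaces (1)--(4).

\begin{theorem}\label{main}
Let $f\in M_o$ and let $V$ be a multiply connected Fatou component of $f$. Then exactly one of the following holds.
\begin{enumerate}
\item[(a)] $O_f\subset V_n$ for some $n\ge1$. For the least such $n$, the components $V_0,\dots,V_{n-1}$ are multiply connected.
\item[(b)] $O_f$ consists of one point $a$, and $\{a\}$ is a buried component of $\J(f)$. The component $V$ is wandering, $a$ is a limit function of the iterates on $V$, every $V_n$ is multiply connected, and the eventual connectivity of $V$ exists and equals $2$ or $\infty$.
\end{enumerate}
\end{theorem}

For general meromorphic functions, every finite eventual connectivity is possible \cite{BKL}, and there need not be an eventual connectivity at all \cite{Fer}.

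\begin{cor}\label{connected}
Let $f\in M_o$.
\begin{enumerate}
\item[(i)] If $f$ omits two values, then $\J(f)$ is disconnected if and only if both lie in the same Fatou component.
\item[(ii)] If $O_f=\{a\}$ and $a\in\J(f)$, then $\J(f)$ is disconnected if and only if $\{a\}$ is a component of $\J(f)$. This component is then buried, and $f$ has a multiply connected wandering domain.
\item[(iii)] If $O_f=\{a\}$ and $a$ lies in a Fatou component $U$, then $\J(f)$ is disconnected if and only if some component of $f^{-1}(U)$ is multiply connected.
\end{enumerate}
\end{cor}

\begin{proof}
If $\J(f)$ is disconnected, there is a multiply connected Fatou component, and Theorem~\ref{main} gives all the stated consequences. The converse is clear in (ii) and (iii). In (i) it follows from Lemma~\ref{pullback}(ii) below.
\end{proof}

By Theorem~\ref{main}, a cycle of Fatou components with a multiply connected member has a member containing $O_f$.

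\begin{theorem}\label{cycles}
Let $f\in M_o$ and let $U_0,\dots,U_{p-1}$ be a cycle of Fatou components of period $p$, not all simply connected, labelled so that $O_f\subset U_0$. Then one of the following holds.
\begin{enumerate}
\item[(i)] Every $U_k$ is infinitely connected.
\item[(ii)] $f$ omits exactly one value, and for some $j$ with $1\le j\le p-1$,
\[
c(U_0)=\dots=c(U_{j-1})=1,\qquad c(U_j)=\dots=c(U_{p-1})=2 .
\]
\end{enumerate}
\end{theorem}

The next two theorems show that these restrictions are the only ones.

\begin{theorem}\label{excycles}
For every $p\ge1$, case {\rm(i)} of Theorem~\ref{cycles} occurs both with one and with two omitted values. For all $p\ge2$ and $1\le j\le p-1$, case {\rm(ii)} occurs. In each instance the cycle can be taken attracting and the function of finite order.
\end{theorem}

Examples of case (i) with periods $2$ and $3$ are given in \cite{GNS} and \cite{DN}. Cycles of period $2$ with connectivities $1$ and $2$ were constructed for general meromorphic functions by Huang, Wu and Zheng \cite{HWZ}.

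\begin{theorem}\label{exwander}
For each $c\in\{2,\infty\}$ there is a function $f\in M_o$ of order zero, whose omitted value is a pole, that has a wandering domain of eventual connectivity $c$.
\end{theorem}

\begin{cor}\label{list}
For every Fatou component $V$ of a function in $M_o$, the sequence $(c(V_n))$ is eventually periodic. Up to cyclic permutation, the minimal repeating blocks that occur are exactly
\[
(1),\qquad(2),\qquad(\infty),\qquad(\underbrace{1,\dots,1}_{j},\underbrace{2,\dots,2}_{l})\quad(j,l\ge1).
\]
The block $(2)$ occurs only for wandering domains, and the mixed blocks only for components landing on a cycle.
\end{cor}

\begin{proof}
If $V$ lands on a cycle, apply Theorem~\ref{cycles}. If $V$ is wandering, at most one $V_n$ contains $O_f$. So either $c(V_n)=1$ for large $n$, or Theorem~\ref{main}(b) applies to some $V_n$. The block $(1)$ occurs for $2\tan z$, and the others occur by Theorems~\ref{excycles} and~\ref{exwander}.
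\end{proof}

\begin{remark}
The examples correct some earlier statements, none of which is used here. Theorem~\ref{excycles} contradicts \cite[Theorem 3(v)]{NZ}, which allows only the connectivities $1$ and $\infty$ in the cycle of a periodic component containing $O_f$. The proof given there takes for granted that doubly connected periodic components are Herman rings. That assertion is made for $M_o$ in \cite{Nay}, and it fails for the same examples. Theorem~\ref{exwander} contradicts the statements in \cite[Theorem~5 and the corollary preceding it]{NZ} that in case (4) the omitted value has an infinite orbit and is not a pre-pole.

We do not decide which cases of Theorem~\ref{cycles} occur for parabolic or Baker cycles, and we do not address the question on completely invariant components raised in \cite{NZ}.
\end{remark}

\section{Proofs of Theorems~\ref{herman}, \ref{main} and \ref{cycles}}

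Throughout this section $f\in M_o$ and $a\in O_f$. Thus $f=a+1/h$ with $h$ a transcendental entire function, whose maximum modulus we denote by $M(r,h)$. The first two lemmas are variants of the basic lemma of \cite{NZ}.

\begin{lem}\label{cover}
Let $g$ be non-constant and meromorphic near the closure of a bounded domain $\Omega$. If a connected set $Z\subset\EC\setminus g(\partial\Omega)$ meets $g(\Omega)$, then $Z\subset g(\Omega)$. Consequently, for every compact set $K\subset\F(f)$:
\begin{enumerate}
\item[(i)] if $K$ surrounds $z\in\J(f)$ but no pole, then $f(K)$ surrounds $f(z)$;
\item[(ii)] if $K$ surrounds a pole, then $f(K)$ surrounds $O_f$.
\end{enumerate}
\end{lem}

\begin{proof}
The set $Z\cap g(\Omega)=Z\cap g(\overline\Omega)$ is open and closed in $Z$, which proves the first claim. Now let $Z$ be the component of $\EC\setminus f(K)$ containing $\infty$, and let $\Omega$ be the component of $\C\setminus K$ containing $z$ in (i), or the pole in (ii). In (i), $\infty\notin f(\Omega)$, so $f(z)\notin Z$. Also $f(z)\notin f(K)$, because $f(z)\in\J(f)$. In (ii), $Z\subset f(\Omega)$, so $O_f$ misses both $Z$ and $f(K)$.
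\end{proof}

\begin{lem}\label{persist}
Let $\gamma$ be a Jordan curve in a Fatou component $V$ that surrounds a point of $\J(f)$. If $O_f\not\subset V_k$ for $1\le k\le n$, then $f^n(\gamma)$ surrounds a point of $\J(f)$, and so $c(V_n)>1$. If $O_f\not\subset V_k$ for all $k\ge1$, then $f^n(\gamma)$ surrounds $O_f$ for infinitely many $n$.
\end{lem}

\begin{proof}
Suppose that $f^{n-1}(\gamma)$ surrounds a point of $\J(f)$. If it surrounds no pole, apply Lemma~\ref{cover}(i). Otherwise, by Lemma~\ref{cover}(ii), $f^n(\gamma)$ surrounds a point of $O_f\setminus V_n$, and hence a point of $\partial V_n\subset\J(f)$. The first claim follows by induction.

Under the second assumption every $f^n(\gamma)$ therefore surrounds a pre-pole. By Lemma~\ref{cover}(i), $f^{m}(\gamma)$ surrounds a pole for some $m\ge n$, and then $f^{m+1}(\gamma)$ surrounds $O_f$.
\end{proof}

By a \emph{closed disk} in the next two lemmas we mean the closure of a Jordan domain in $\EC$.

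\begin{lem}[\cite{FSY}]\label{geodesic}
Let $k\ge2$, let $E_1,\dots,E_k$ be disjoint closed disks, and let $E_i'\subset E_i$ be closed disks. If $X=\EC\setminus\bigcup E_i$ and $Y=\EC\setminus\bigcup E_i'$ are conformally equivalent, then $X=Y$.
\end{lem}

\begin{proof}
Let $\alpha_i$ be the closed hyperbolic geodesic of $X$ that separates $E_i$ from the other disks, and define $\beta_i$ likewise in $Y$. The curve $\alpha_i$ is freely homotopic to $\beta_i$ in $Y$. If $X\subsetneq Y$, the Schwarz--Pick lemma gives $\ell_Y(\beta_i)\le\ell_Y(\alpha_i)<\ell_X(\alpha_i)$ for the hyperbolic lengths. But a conformal map from $X$ onto $Y$ sends the $\alpha_i$ to the $\beta_i$ in some order, so $\sum\ell_X(\alpha_i)=\sum\ell_Y(\beta_i)$.
\end{proof}

\begin{lem}\label{key}
Let $\gamma$ be a Jordan curve in a Fatou component $V$, and put $\gamma_n=f^n(\gamma)$. Assume that every iterate is injective on $\gamma$, that every $\gamma_n$ surrounds a point of $\J(f)$, and that $\gamma_i=\gamma_j$ whenever $V_i=V_j$. Let $D_n$ be the bounded component of $\C\setminus\gamma_n$ and let $N=\{n\ge1:a\in D_n\}$. Then:
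\begin{enumerate}
\item[(i)] $f$ maps $D_n$ conformally onto $D_{n+1}$ if $n+1\notin N$, and onto $\EC\setminus\overline{D_{n+1}}$ if $n+1\in N$;
\item[(ii)] if $n<n'$ are consecutive elements of $N$, then $D_n\subset D_{n'}$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) The entire function $h$ is injective on $\gamma_n$. By the argument principle it maps $D_n$ conformally onto the bounded component of $\C\setminus h(\gamma_n)$. Hence $f=a+1/h$ maps $D_n$ conformally onto the component of $\EC\setminus\gamma_{n+1}$ that does not contain $a$.

(ii) By (i), $F=f^{n'-n}$ maps $D_n$ conformally onto $\EC\setminus\overline{D_{n'}}$, and the intermediate images of $D_n$ are bounded. Montel's theorem therefore gives:
\begin{equation}\label{montel}
\text{an open set whose $F$-orbit stays in $D_n$ is contained in $\F(f)$.}
\end{equation}
Any two of the curves $\gamma_i$ are equal or disjoint, and $a\in D_n\cap D_{n'}$. So if (ii) fails, then $\overline{D_{n'}}\subset D_n$. Put $E_0=\EC\setminus D_n$ and $E_1=\overline{D_{n'}}$. For $i\ge1$ define $E_{i+1}=F(E_i)$ as long as $E_i\subset D_n$. Each $E_i$ is a closed disk bounded by one of the curves $\gamma_m$. Since $F$ is injective on $D_n$ and omits $E_1$ there, the disks $E_1,E_2,\dots$ are pairwise disjoint.

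As $D_{n'}$ meets $\J(f)$, the process stops by \eqref{montel}. Thus there is a first $k\ge2$ with $E_k\cap E_0\ne\emptyset$. Neither of these two disks contains the point $a\in E_1$, and their boundaries are equal or disjoint. Hence one of them contains the other. Now $F$ maps
\[
X=\EC\setminus(E_0\cup\dots\cup E_{k-1})\quad\text{conformally onto}\quad Y=\EC\setminus(E_1\cup\dots\cup E_k).
\]
Lemma~\ref{geodesic}, with the roles of $X$ and $Y$ exchanged if necessary, gives $X=Y$. By \eqref{montel}, $X\subset\F(f)$. So $\overline X$ is a connected subset of $\F(f)$ containing the distinct curves $\gamma_n$ and $\gamma_{n'}$. This contradicts the last assumption on $\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{herman}]
Suppose that $V$ is a Herman ring of period $p$, and let $\gamma\subset V$ be one of its $f^p$-invariant Jordan curves. Lemma~\ref{key} applies, and $D_{n+p}=D_n$ for all $n$. If $N$ were empty, then $f(D_n)=D_{n+1}$ for all $n$, and Montel's theorem would give $D_0\subset\F(f)$, which is false. So $N$ is infinite.

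The sequence $(D_n)_{n\in N}$ is periodic and increasing, hence constant. For consecutive elements $n<n'$ of $N$, the map $f^{n'-n}$ therefore sends $\gamma_n$ onto itself and $D_n$ onto the exterior of $\gamma_n$. But then $p$ divides $n'-n$, so $f^{n'-n}$ acts on $V_n$ as a rotation and preserves each side of $\gamma_n$. This is a contradiction.
\end{proof}

\begin{remark}
This proof works unchanged when $h$ is a polynomial of degree at least $2$, since the critical point $\infty$ then lies in no Herman ring. As polynomials have no Herman rings, it follows that a rational map of degree $d\ge2$ with a critical point of local degree $d$ has none.
\end{remark}

We shall need the following theorem of Bolsch \cite{Bol}, in the form quoted in \cite[Theorem D]{NZ}.

\begin{theoremA}
Let $f$ be transcendental meromorphic, $H\subset\C$ a domain, and $G$ a component of $f^{-1}(H)$. Then one of the following holds.
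\begin{enumerate}
\item[(i)] For some $d\ge1$, $f$ takes every value of $H$ exactly $d$ times in $G$. Then $c(G)-2=d(c(H)-2)+v$, where $v$ is the number of critical points in $G$, counted with multiplicity.
\item[(ii)] $f$ takes every value of $H$, with at most two exceptions, infinitely often in $G$. Then $c(H)>2$ implies $c(G)=\infty$.
\end{enumerate}
\end{theoremA}

\begin{lem}\label{pullback}
Let $V$ be a Fatou component.
\begin{enumerate}
\item[(i)] If $c(V_1)\ge3$, then $c(V)\ge c(V_1)$. If moreover $c(V)=c(V_1)<\infty$, then $f$ is injective on $V$.
\item[(ii)] If $O_f\subset V_1$ and $c(V_1\setminus O_f)\ge3$, then $c(V)=\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $V$ is a component of $f^{-1}(V_1)$, (i) is immediate from Theorem~A. In (ii), $f$ omits a value of $V_1$, so the second case of Theorem~A holds for $H=V_1$. It then also holds for $H=V_1\setminus O_f$, which has the same preimage.
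\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two cases exclude each other, and the second sentence of (a) is contained in Lemma~\ref{persist}. Assume that $O_f\not\subset V_n$ for all $n\ge1$. We prove (b).

Choose a Jordan curve $\gamma\subset V$ surrounding a point of $\J(f)$, and put $K_n=f^n(\gamma)$. By Lemma~\ref{persist}, every $K_n$ surrounds a point of $\J(f)$, every $V_n$ is multiply connected, and the set $N$ of those $n$ for which $K_n$ surrounds $O_f$ is infinite. In particular $V$ does not land on a Siegel disk. By Theorem~\ref{herman}, all limit functions on $V$ are therefore constant. Hence the spherical diameter of $f^n(L)$ tends to $0$ for each compact subset $L$ of any $V_s$.

\smallskip
\emph{Step 1: $O_f=\{a\}$ is a component of $\J(f)$, and $a$ is a limit function.}
Suppose that $K_n\to\infty$ along $N$. For large $n\in N$ the set $K_n$ then surrounds a large disk about $0$, and in particular a pole, so $n+1\in N$. By the maximum principle $\max_{K_n}|h|\to\infty$ along $N$. So $K_{n+1}$ contains points tending to $a$, which is a contradiction.

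Hence the iterates converge on $V$ to a finite constant along some sequence $(n_k)$ in $N$. Since $K_{n_k}$ surrounds $O_f$, this constant is the only omitted value $a$. The sets $K_{n_k}\subset\F(f)$ shrink to $a$ while surrounding both $a$ and points of $\J(f)$. Thus $a\in\J(f)$, and $\{a\}$ is a component of $\J(f)$.

\smallskip
\emph{Step 2: $V$ is wandering.}
Suppose not. Choose $s$ such that $V_s$ is periodic, of period $p$ say, and $n_k\equiv s\pmod p$ for infinitely many $k$. The sequence $(f^{pi})_i$ converges on $V_s$, so $K_{s+pi}\to a$ as $i\to\infty$.

\emph{Case I: $a$ is not a pre-pole.} Take a disk $\Delta$ centred at $a$ on which $f^p$ is holomorphic. Take $n=n_k\equiv s\pmod p$ so large that $K_{n+pi}\subset\Delta$ for all $i\ge0$, and let $\Omega\subset\Delta$ be the component of $\C\setminus K_n$ containing $a$. By induction and the maximum principle, each $f^{pi}$ is holomorphic on $\overline\Omega$ and maps it into $\Delta$. So $\Omega$ contains no pre-pole, contrary to $a\in\J(f)$.

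\emph{Case II: $f^m(a)=\infty$ for some $m\ge1$.} Put $l=m+1$. Choose $\delta\in(0,1)$ such that, on the disk $\Delta=\{|w-a|<\delta\}$, the map $f^m$ is meromorphic and
\begin{equation}\label{pole}
|f^m(w)|\ge|w-a|^{-1/2}.
\end{equation}
Since $f^m(\Delta)$ contains $\infty$ but not $0$, Lemma~\ref{cover} shows that
\begin{equation}\label{transfer}
\text{if $K_n\subset\Delta$ surrounds $a$, then $K_{n+m}$ surrounds $0$.}
\end{equation}
Take a domain $D$, relatively compact in $V_s$, that contains $L=K_s\cup K_{s+pl}$. By Harnack's inequality there is $C\ge1$ such that $\max_Lu\le C\min_Lu$ for every positive harmonic function $u$ on $D$. The spherical diameter of $f^{n-s}(D)$ tends to $0$, so there is $n_0\ge s$ with the following two properties for $n\ge n_0$. First, if $K_n$ has a point within $\delta/2$ of $a$, then $K_n\subset\Delta$. Second, if $K_n$ has a point of modulus greater than $2$, then $\log|f^{n-s}|>0$ on $D$, and hence
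\begin{equation}\label{harnack}
\max_{z\in K_n\cup K_{n+pl}}\log|z|\le C\min_{z\in K_n\cup K_{n+pl}}\log|z| .
\end{equation}

As $h$ is transcendental, there is $R>2$ such that $\{|z|<R\}$ contains a pole of $f$, and
\[
M(r,h)>2/\delta,\qquad\log M(r,h)\ge4C^2\log r\qquad(r\ge R).
\]
Put $r_n=\min_{z\in K_n}|z|$, and call $n\ge n_0$ \emph{good} if $K_n$ surrounds $0$ and $r_n\ge R$. By \eqref{pole} and \eqref{transfer}, $n_k+m$ is good for large $k$.

Let $n$ be good. Then $K_n$ surrounds a pole and $\max_{K_n}|h|\ge M(r_n,h)$. So $K_{n+1}$ surrounds $a$ and has a point within $1/M(r_n,h)$ of $a$, whence $K_{n+1}\subset\Delta$. By \eqref{pole} and \eqref{transfer}, $K_{n+l}$ surrounds $0$ and has a point of modulus at least $M(r_n,h)^{1/2}$. Applying \eqref{harnack} with $n+l$ in place of $n$ gives
\[
\log r_{n+l}\ge\frac{\log M(r_n,h)}{2C}\ge2C\log r_n .
\]
In particular $n+l$ is good. Repeating this $p$ times, we obtain $\log r_{n+pl}\ge(2C)^p\log r_n$. But \eqref{harnack} gives $\log r_{n+pl}\le C\log r_n$, a contradiction.

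\smallskip
\emph{Step 3: $\{a\}$ is buried.}
A Fatou component with $a$ on its boundary would meet $K_{n_k}$ for all large $k$. It would then equal $V_{n_k}$ for all large $k$, contrary to Step~2.

\smallskip
\emph{Step 4: the eventual connectivity.}
Suppose that some $V_n$ is finitely connected. Since all connectivities are at least $2$, Lemma~\ref{pullback}(i) shows that they are non-increasing from then on, and so eventually constant. If the constant is at least $3$, then by the same lemma there is $s$ such that $f$ is injective on $V_n$ for all $n\ge s$.

Take a Jordan curve in $V_s$ surrounding a point of $\J(f)$. By Lemma~\ref{persist} and Step~2, it satisfies the assumptions of Lemma~\ref{key}. So those of its images that surround $a$ bound increasing domains. However, by Step~1 applied to $V_s$, a subsequence of these images shrinks to $a$. This contradiction shows that the eventual connectivity is $2$ or $\infty$.
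\end{proof}

\begin{proof}[Proof of Theorem~\ref{cycles}]
If $c(U_0\setminus O_f)\ge3$, then $c(U_{p-1})=\infty$ by Lemma~\ref{pullback}(ii). Going backwards around the cycle with Lemma~\ref{pullback}(i), we obtain case (i).

Otherwise $U_0$ is simply connected and $O_f$ is a single point. By Lemma~\ref{pullback}(i), no member of the cycle has connectivity greater than $2$. Let $j\ge1$ be the least index with $c(U_j)=2$. By Lemma~\ref{persist}, $U_j,\dots,U_{p-1}$ are all multiply connected, which is case (ii).
\end{proof}

\section{Proofs of Theorems~\ref{excycles} and \ref{exwander}}

\begin{proof}[Proof of Theorem~\ref{excycles}]
We treat three cases together:
\begin{enumerate}
\item[(I)] infinite connectivity, with two omitted values;
\item[(II)] infinite connectivity, with one omitted value;
\item[(III)] case (ii) of Theorem~\ref{cycles}, with given $p$ and $j$.
\end{enumerate}
The function will have the form
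\begin{equation}\label{form}
f=\frac{y}{1-qe^{Q}},
\end{equation}
where $y\neq0$ and $q,Q$ are polynomials, $q\not\equiv0$ and $Q$ non-constant. Such an $f$ has finite order, omits $0$, and takes the value $y$ exactly at the zeros of $q$. By Picard's theorem it takes every other value, including $\infty$, infinitely often. So $f\in M_o$, with $O_f=\{0,y\}$ if $q$ is constant and $O_f=\{0\}$ otherwise.

\smallskip
\emph{The model.} For $0\le k\le p-1$ let $B_k$ be the closed disk of radius $1$ centred at $3k$. Put $b_0=1/2$ and $b_k=3k$ for $k\ge1$, and read indices modulo $p$. In case (I), let $y=-1/2$, $q=1$ and $K=\bigcup B_k$.

In the other cases let $y=3(p-1)+3i$ and $\lambda>1+|y|$. Let $D$ be the closed disk of radius $1$ centred at $y$, let $\sigma$ be the vertical segment joining $D$ to $B_{p-1}$, and put
\[
\phi(z)=\frac{y}{1-\lambda(z-y)}\qquad(z\in D).
\]
Then $\phi(\partial D)\subset\inte B_0\setminus\{0\}$. The inverse M\"obius map $\psi(w)=y+(1-y/w)/\lambda$ fixes $y$ and sends $\{|w|\ge1\}$ into $\inte D$.

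In case (II), let $D'$ and $\sigma'$ be the reflections of $D$ and $\sigma$ in the real axis, and put $\phi(z)=y/(1-\lambda(z-\bar y))$ on $D'$. Let $q=(z-y)(z-\bar y)$ and $K=\bigcup B_k\cup D\cup\sigma\cup D'\cup\sigma'$.

In case (III), for $k=p-2,\dots,j$ in turn, replace $b_k$ by $\psi(b_{k+1})$, and replace $B_k$ by a small closed disk in $\inte D$ centred at the new $b_k$ with $\phi(B_k)\subset\inte B_{k+1}$. Since $\psi$ is injective and $b_{p-1}\notin D$, the new points $b_k$ differ from each other and from $y$. So the disks can be chosen disjoint. Let $q=z-y$ and $K=\bigcup B_k\cup D\cup\sigma$.

In all cases, put $\phi=b_{k+1}$ on each $B_k$ that has not been replaced. Extend $\phi$ continuously to the segments, with values in $\inte B_0\setminus\{0\}$.

\smallskip
\emph{Approximation.} The function $(1-y/\phi)/q$ is continuous and zero-free on $K$ and holomorphic in its interior, because $1-y/\phi$ equals $\lambda(z-y)$ on $D$, equals $\lambda(z-\bar y)$ on $D'$, and has no other zeros. The components of $K$ are contractible and $\C\setminus K$ is connected. So this function has a continuous logarithm, which by Mergelyan's theorem is a uniform limit of non-constant polynomials $Q$. For a close enough approximation, the function \eqref{form} has the following properties:
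\begin{itemize}
\item $f(B_k)\subset\inte B_{k+1}$ for all $k$;
\item $f$ maps $\partial D\cup\sigma$ and $\partial D'\cup\sigma'$, where present, into $\inte B_0$;
\item in cases (II) and (III), $f(y)=y$ and $f'(y)$ is close to $\lambda y$, so that $y$ is repelling and $y\in\J(f)$.
\end{itemize}
Hence $f$ has an attracting cycle of exact period $p$, with distinct Fatou components $U_k\supset B_k$.

In case (I), both omitted values lie in $U_0$, so all $U_k$ are infinitely connected by Lemma~\ref{pullback}. In case (II), $U_{p-1}$ contains the circles $\partial D$ and $\partial D'$, which separate the points $y,\bar y,\infty$ of $\J(f)$ from one another. So $c(U_{p-1})\ge3$, and all $U_k$ are infinitely connected by Theorem~\ref{cycles}.

\smallskip
\emph{Case (III).} Here $\partial D\subset U_{p-1}$. Thus $U_k\subset D$ for $j\le k\le p-2$, while $U_k\cap D=\emptyset$ for $0\le k<j$. The component $U_{p-1}$ is unbounded, as it is not mapped onto $U_0\ni0$. A Jordan curve outside $D$ that surrounds $y$ also surrounds $\partial D$, and so meets $U_{p-1}$. Therefore
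\begin{equation}\label{noloop}
\text{for $0\le k<j$, no Jordan curve in $U_k$ surrounds $y$.}
\end{equation}

Let $G_0=\inte B_0$, and let $G_n$ be the component of $f^{-1}(G_{n-1})$ containing $\inte B_{-n}$. Then $G_n\subset G_{n+p}$ and $\partial D\subset G_1$. Moreover $U_k$ is the union of the $G_n$ with $n\equiv-k\pmod p$, because every compact subset of $U_k$ is mapped into $G_0$ by $f^n$ for all large such $n$. We claim that \emph{every component of $\EC\setminus G_n$ contains $0$ or $y$}. This is clear for $n=0$. Assume it for $n-1$.

Let $\Omega$ be the interior of a Jordan curve in $G_n$, and suppose that $\Omega\not\subset G_n$. Then $\Omega$ contains a point of $\partial G_n$, whose image lies outside $G_{n-1}$. By Lemma~\ref{cover}, $f(\Omega)$ contains a whole component of $\EC\setminus G_{n-1}$. Since $0$ is omitted, $y\in f(\Omega)$. The only preimage of $y$ is $y$ itself, so $y\in\Omega$.

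It follows that $G_n$ is either simply connected, or doubly connected with $y$ in its bounded complementary component. In the first case the claim holds, as $y\notin G_n$. In the second case \eqref{noloop} shows that $G_n\subset U_k$ with $j\le k\le p-1$. Then $0\notin G_n$, and either $G_n\subset D$ or $\partial D\subset G_n$. Either way, $0$ and $y$ lie in different complementary components. This proves the claim.

The argument also shows that $G_n$ is simply connected when it lies in $U_k$ with $k<j$. Thus $c(U_k)=1$ for $k<j$ and $c(U_k)\le2$ for $k\ge j$. Since $\partial D$ surrounds $y$, we have $c(U_{p-1})=2$. For $j\le k\le p-2$ the map $f:U_k\to U_{k+1}$ is proper, as $U_k$ is bounded. The Riemann--Hurwitz formula and descending induction give $c(U_k)=2$.
\end{proof}

The last construction uses reciprocals of infinite products of the kind introduced by Baker \cite{Bak76}. The idea of deciding the connectivity by the position of the critical points comes from Kisaka and Shishikura \cite{KS} and Bergweiler and Zheng \cite{BZ}.

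\begin{proof}[Proof of Theorem~\ref{exwander}]
Let $R$ be a large constant and let $\theta=(\theta_k)_{k\ge1}\in\Theta=[1/4,100]^{\mathbb N}$. All error terms below are uniform in $k$ and $\theta$. Put $\mu_k=\max_{0\le t\le1}t^{2k+1}(1-t)^2$, so that $2^{-2k-3}\le\mu_k<1$. Let $r_1=R$ and $r_2=R^2$, and for $k\ge1$ define
\[
P_k(t)=\frac{t^{2k+1}}{(r_1\cdots r_k)^2},\qquad s_k=P_k(r_{k+1}),\qquad r_{k+2}=\theta_k\mu_ks_k .
\]
Note that $P_{k+1}(r_{k+1})=s_k$. With $\rho_k=r_{k+1}/r_k$, induction gives $s_k\ge r_{k+1}\rho_k^{2k}$ and $\rho_{k+1}\ge(\rho_k/2)^{2k}/32\ge\rho_k\ge R$. Hence
\[
h(z)=z\prod_{j\ge1}\Bigl(1+\frac z{r_j}\Bigr)^2
\]
is an entire function of order zero. The function $f=1/h$ belongs to $M_o$, and $0$ is both an omitted value and a pole of $f$. Its second iterate $g=f^2$ satisfies
\begin{equation}\label{gh}
g=h\prod_{j\ge1}\Bigl(1+\frac1{r_jh}\Bigr)^{-2}=h\cdot\bigl(1+O(1/R)\bigr)\qquad\text{wherever }|h|\ge1 .
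\end{equation}
For $10r_k\le|z|\le r_{k+1}$ we have
\begin{equation}\label{size}
|h(z)|=P_k(|z|)\,\Bigl|1+\frac z{r_{k+1}}\Bigr|^2\,\Bigl|1+\frac{r_k}z\Bigr|^2\bigl(1+O(1/R)\bigr),
\end{equation}
and here $0.81\le|1+r_k/z|^2\le1.21$.

\smallskip
\emph{The wandering domains.} On the annulus $A_k=\{10r_k<|z|<r_{k+1}/10\}$ these estimates give $\frac12P_k(|z|)\le|g(z)|\le2P_k(|z|)$. For $k\ge2$ we have $P_k(r_k)\ge r_{k+1}/100$ and $P_k(r_{k+1})\le2^{2k+5}r_{k+2}$. Therefore
\begin{equation}\label{annuli}
g(A_k)\subset\{4^kr_{k+1}<|z|<4^{-k}r_{k+2}\}\subset A_{k+1}\qquad(k\ge2).
\end{equation}
So $g^n\to\infty$ and $f\circ g^n\to0$ on $A_k$, and $A_k$ lies in a Fatou component $W^k$. This component is multiply connected, since $0\in\J(f)$. As $0$ is also omitted, Theorem~\ref{main}(b) holds for it. In particular the $W^k$ are distinct, and so
\begin{equation}\label{confine}
W^k\subset\{r_k/10<|z|<10r_{k+1}\}\qquad(k\ge3).
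\end{equation}
By Lemma~\ref{cover}(ii), the image under $f$ of a circle about $0$ in $A_2$ surrounds $0$. For large $k$ it therefore surrounds $f(A_k)$, and with it the whole Fatou component containing $f(A_k)$. Thus for large $k$ all components in the orbit of $W^k$ are bounded, and $f$ maps each of them properly onto the next.

\smallskip
\emph{The critical points.} The function $h'/h=1/z+\sum_j2/(z+r_j)$ has only real zeros and decreases between its real poles. So the critical points of $f$ are the poles $-r_j$, one point $c_0\in(-r_1,0)$, and one point $c_k\in(-r_{k+1},-r_k)$ for each $k\ge1$. On the last interval $h$ is negative, and $|h|$ has its maximum at $c_k$ and is monotone on either side of it. At $z=-r_{k+1}/10$ we have $zh'/h\ge1+2k-\frac29-O(1/R)>0$, so $c_k<-r_{k+1}/10$. Now \eqref{gh} and \eqref{size} give
\begin{equation}\label{critval}
\Psi_k(\theta):=-\frac{g(c_k)}{\mu_ks_k}\in\Bigl[\frac23,\frac32\Bigr]\qquad(k\ge1).
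\end{equation}

\smallskip
\emph{Infinite connectivity.} Take $\theta_k=100$ for all $k$. For $k\ge2$ consider the segment $I_k=[c_k,-r_{k+1}/20]$, on which $|h|$ is monotone. At its right endpoint $|g|>16r_{k+1}$ by \eqref{annuli}. At its left endpoint $|g|\le\frac3{200}r_{k+2}$ by \eqref{critval}. By \eqref{gh}, $g(I_k)\subset A_{k+1}$, and hence $c_k\in W^k$. A proper map between doubly connected domains has no critical points, so the eventual connectivity is not $2$. By Theorem~\ref{main} it is $\infty$.

\smallskip
\emph{Connectivity two.} Each $r_j$ depends continuously on finitely many coordinates of $\theta$, and $r_j\ge R^j$. So $h$, and with it $h(c_k)=\min_{[-r_{k+1},-r_k]}h$, depends continuously on $\theta$ in the product topology. By \eqref{critval}, $\Psi=(\Psi_k)$ is thus a continuous self-map of the compact convex set $\Theta$. The Schauder--Tychonoff theorem provides a fixed point $\theta$. For this choice $g(c_k)=-r_{k+2}$ is a pole for every $k\ge1$, so all critical points of $f$ other than $c_0$ lie in $\J(f)$.

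Fix $k$ so large that the components in the orbit of $W^k$ are bounded and do not contain $c_0$. Then $g^n:W^k\to W^{k+n}$ is a finite unbranched covering. So the component $T_n$ of $g^{-n}(A_{k+n})$ containing $A_k$ is doubly connected, and $T_n\subset T_{n+1}$ by \eqref{annuli}. The functions
\[
\log\frac{10\,r_{k+n+1}}{|g^n|}\qquad\text{and}\qquad\log\frac{10\,|g^n|}{r_{k+n}}
\]
are positive and harmonic on $W^k$ by \eqref{confine}, and tend to $\infty$ on $A_k$ by \eqref{annuli}. By Harnack's inequality they tend to $\infty$ locally uniformly in $W^k$. Hence $g^n$ maps any given compact subset of $W^k$ into $A_{k+n}$ for large $n$, and so $W^k=\bigcup_nT_n$. Thus $c(W^k)=2$ for all large $k$, and the eventual connectivity is $2$.
\end{proof}

\end{document}
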